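\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{Definition}{Definition}

\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\chr}{char}
\newcommand{\inc}{\subseteq}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}

\begin{document}
\title{On colon formulas for the core of ideals}
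\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $(R,\mm)$ be a Noetherian local ring with infinite residue field $k$, and
let $I$ be a proper ideal of height $g$. A {\it reduction} of $I$ is a subideal
$J$ with $I^{n+1}=JI^n$ for some $n\ge 0$. The least such $n$ is the {\it
reduction number} $r_J(I)$. Every minimal reduction needs exactly $\ell$
generators, where $\ell$ is the analytic spread of $I$ [NR]. The intersection
of the minimal reductions is the {\it core} of $I$, written $\core(I)$.

The notion goes back to Rees and Sally [RS], and the first closed formula was
found by Huneke and Swanson [HuS], for integrally closed ideals in regular local
rings of dimension two. After a systematic study in [CPU1,2], Corso, Polini and
Ulrich proposed a way to read off the core from one minimal reduction [CPU2,
Conj.~5.1]. The terms are recalled in Section 1.

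\begin{Conjecture}
Suppose that $R$ is Cohen-Macaulay and that $I$ is a non-nilpotent, weakly
$(\ell-1)$-residually $S_2$ ideal satisfying $G_\ell$. For a minimal reduction
$J$ and $r=r_J(I)$,
$$\core(I)=(J^r:I^r)I=(J^r:I^r)J=J^{r+1}:I^r.$$
\end{Conjecture}

Following work of Hyry and Smith [HyS], Huneke and Trung [HT, Thm.~3.7] proved
$\core(I)=J^{r+1}:I^r$ when $I$ is equimultiple ($\ell=g$) and $\chr k=0$.
Independently, Polini and Ulrich [PU, Thm.~4.5] proved it when $R$ is
Gorenstein, $g>0$, $I$ satisfies $G_\ell$,
$$\operatorname{depth}R/I^j\ge \dim R/I-j+1\qquad (1\le j\le \ell-g),$$
and $\chr k$ is zero or exceeds $r-\ell+g$. They also showed that the formula
can fail in small characteristic and for $g=0$. To our knowledge, it has
remained open under the hypotheses of the conjecture.

Our first aim is to decide the conjecture. We prove that
$$\core(I)=J^{r+1}:I^r$$
in every Cohen-Macaulay local ring, for every ideal of positive height which
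satisfies $G_\ell$ and is weakly $(\ell-2)$-residually $S_2$, provided $\chr k$
is zero or exceeds $r$ (Theorem \ref{main}). For $g=0$ one has to intersect the
right side with $I$. The residual hypothesis is one step weaker than
conjectured, and it is empty for $\ell\le g+1$. On the other hand, the two
remaining expressions in the conjecture are not equal to the core in general.
They already fail for a three-generated $\mm$-primary ideal of $k[[x,y]]$, over
any infinite field (Example \ref{product}).

Our second aim is to remove the restriction on the characteristic. For
$\ell=g=1$ the core is $L_n(J):=J^{n+1}:\sum_{y\in I}(J,y)^n$ for $n\gg0$ [PU,
Thm.~3.4]. Fouli [F] showed that this is wrong for $\ell=2$, and conjectured
that one should intersect the ideals $L_n(J)$ over $\ell$ general minimal
reductions. Fouli, Polini and Ulrich [FPU] gave conditions on the fiber ring
under which $J^{n+1}:I^n$ remains correct. We know of no earlier formula in
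terms of one reduction which covers all $\mm$-primary ideals. We prove that if
$R$ is Cohen-Macaulay, $I$ is equimultiple and $J=(x_1,\dots,x_\ell)$, then
$$\core(I)=(x_1^{n+1},\dots,x_\ell^{n+1}):
\prod_{i=1}^\ell\Big(\sum_{y\in I}(x_i,y)^n\Big)$$
for all $n$ beyond an explicit bound, whatever the characteristic (Theorem
\ref{equi}). If $R$ has prime characteristic $p$, this becomes
$$\core(I)=J^{[q]}:\big(I\cdot I^{[p]}\cdots I^{[q/p]}\big)^{\ell(p-1)}
\qquad (q=p^e\gg0).$$
A similar formula, without an explicit bound, holds for a class of
non-equimultiple ideals which contains all those of [PU, Thm.~4.5] (Theorem
\ref{anychar}). Fouli's conjecture turns out to be false (Example \ref{fouli}).

In [HyS] and [PU] the ideal $J^{r+1}:I^r$ is shown to be independent of $J$ by
means of canonical modules of Rees algebras. We instead pass from one reduction
to another by changing one generator at a time. This needs no duality, which is
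why we can work with weaker hypotheses.

Section 1 prepares the generators to be exchanged. The conjecture is treated in
Section 2, and the formulas in arbitrary characteristic are in Section 3.

\section{Reductions in general position}

From now on $(R,\mm)$ is a Cohen-Macaulay local ring with infinite residue field
$k$, and $I$ is an ideal of height $g$ and analytic spread $\ell\ge1$. We write
$\mu$ for the minimal number of generators, $F(I)=\bigoplus I^n/\mm I^n$ for the
fiber ring, and $z^*$ for the class of $z\in I$ in $I/\mm I$. A statement holds
for {\it almost all} $u\in R$ if the exceptions lie in finitely many residue
classes modulo $\mm$.

The ideal $I$ satisfies $G_\ell$ if $\mu(I_\pp)\le\height\pp$ for all primes
$\pp\supseteq I$ of height less than $\ell$. For $i\ge g$, a {\it geometric
$i$-residual intersection} of $I$ is a proper ideal $K=\fa:I$, where $\fa\inc I$
is generated by $i$ elements, $\height K\ge i$ and $\height(I+K)\ge i+1$. If
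$R/K$ satisfies Serre's condition $S_2$ for all such $K$ and all $i\le s$, then
$I$ is {\it weakly $s$-residually $S_2$}. In this section and the next we assume
\begin{equation}\tag{A}
\text{$I$ satisfies $G_\ell$ and is weakly $(\ell-2)$-residually $S_2$.}
\end{equation}

The results of this section are variants of standard facts from [AN], [U] and
[CEU]. We prove them because we have to handle several reductions at once.

\begin{Definition}
A finite family of elements of $I$ is in {\it general position} if every
subfamily $S$ with $s\le\ell$ members has the following properties:
\begin{itemize}
\item[(P1)] $\dim F(I)/(S^*)=\ell-s$;
\item[(P2)] every prime which contains $S$ but not $I$ has height at least $s$;
\item[(P3)] $\mu(I_\pp/(S)_\pp)\le\max\{0,\height\pp-s\}$ for every prime
$\pp\supseteq I$ of height less than $\ell$.
\end{itemize}
\end{Definition}

The empty family is in general position by $G_\ell$. By (P1), any $\ell$ members
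of a family in general position generate a minimal reduction.

\begin{Lemma}\label{move}
Let $\cF$ be a family in general position.
\begin{itemize}
\item[(i)] If $L$ is a reduction of $I$ with $\height(L:I)\ge\ell$, for instance
$L=I$, then $\cF\cup\{z\}$ is in general position for some $z\in L$.
\item[(ii)] Let $z\in\cF$ and $y\in I$. For almost all $u$, the family stays in
general position when $z$ is replaced by $z+uy$.
\end{itemize}
\end{Lemma}

\begin{proof}
We claim that there are finitely many ideals $N_j\inc I$, none containing an
ideal $L$ as in (i), such that $\cF\cup\{z\}$ is in general position exactly
when $z\notin\bigcup N_j$. Fix $S\inc\cF$ with $s\le\ell-1$ members.

Property (P1) for $S\cup\{z\}$ says that $z^*$ avoids the finitely many primes
of $F(I)$ of dimension $\ell-s$ containing $S^*$. None of them contains the
image of a reduction. Property (P2) says that $z$ avoids the primes of height
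$s$ which contain $S$ but not $I$. These are minimal over $(S)$, and they do not
contain $L$.

Property (P3) for $S\cup\{z\}$ is automatic except at the primes
$\pp\supseteq I$ of height less than $\ell$ with
$\mu(I_\pp/(S)_\pp)=\height\pp-s=:e\ge1$. By (P3) for $S$, such a prime is
minimal in the closed set $\{\qq\supseteq I\mid \mu(I_\qq/(S)_\qq)\ge e\}$. So
there are only finitely many of them. At each, the condition is
$z\notin(S)_\pp+\pp I_\pp$, and this ideal does not contain $L_\pp=I_\pp$. The
claim follows.

As $k$ is infinite, $L$ is not a finite union of proper submodules, which gives
(i). For (ii), apply the claim to $\cF\setminus\{z\}$. If $z+uy$ and $z+u'y$
were in the same $N_j$ with $u-u'$ a unit, then $z$ would be in $N_j$.
\end{proof}

\begin{Lemma}\label{residual}
Let $x_1,\dots,x_\ell$ be in general position. Put $J=(x_1,\dots,x_\ell)$,
$\fa_i=(x_1,\dots,x_i)$ and $K_i=\fa_i:I$. For $0\le i\le\ell-1$ we have:
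\begin{itemize}
\item[(i)] $K_i\cap I=\fa_i$;
\item[(ii)] the associated primes of $R/K_i$ have height $i$ and do not contain
$x_{i+1}$, and $R/K_i$ satisfies $S_2$ if $i\le\ell-2$;
\item[(iii)] $K_i\cap J^n=\fa_iJ^{n-1}$ for all $n\ge1$.
\end{itemize}
\end{Lemma}

\begin{proof}
By (P2) and (P3), $\height K_i\ge i$ and $\height(I+K_i)\ge i+1$. Also
$K_i\ne R$, since $\mu(I)\ge\ell$. If $i<g$, then $K_i=\fa_i$ is a complete
intersection. Otherwise $K_i$ is a geometric $i$-residual intersection. In both
cases $R/K_i$ satisfies $S_2$ for $i\le\ell-2$.

We show by induction on $i$ that the associated primes of $R/\fa_i$ have height
at most $i$, and deduce (i) and (ii) along the way. This is clear for $i=0$.
Assume it for $i$. No associated prime of $R/\fa_i$ contains $I+K_i$, so (i)
holds locally at each of them, and hence globally. As $R/K_i$ embeds in a direct
sum of copies of $R/\fa_i$, its associated primes have height $i$ and do not
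contain $I$. By (P2) they do not contain $x_{i+1}$. Thus $\fa_i:x_{i+1}=K_i$,
and there is an exact sequence
$$0\to R/K_i\xrightarrow{\ x_{i+1}\ }R/\fa_i\to R/\fa_{i+1}\to0.$$
Let $i\le\ell-2$. At a prime of height at least $i+2$, the first module has
depth at least $2$ and the second has positive depth (the zero module having
infinite depth). So this prime is not associated to $R/\fa_{i+1}$, and the
induction is complete.

For (iii) we use induction on $n$ and descending induction on $i$. The case
$n=1$ follows from (i). Let $n\ge2$ and $w\in K_i\cap J^n$. Then
$w\in\fa_{i+1}J^{n-1}$, trivially if $i=\ell-1$ and by induction otherwise.
Write $w=w'+x_{i+1}h$ with $w'\in\fa_iJ^{n-1}$ and $h\in J^{n-1}$. By (ii),
$h\in K_i\cap J^{n-1}=\fa_iJ^{n-2}$. Hence $w\in\fa_iJ^{n-1}$.
\end{proof}

\begin{Corollary}\label{enlarge}
Let $J$ be a minimal reduction of $I$. Then $\height(J:I)\ge\ell$, and every
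family in general position can be enlarged, in general position, by $\ell$
elements which generate $J$.
\end{Corollary}

\begin{proof}
Choose $x_1,\dots,x_\ell\in I$ in general position. Let $\pp\supseteq I$ be a
prime of height less than $\ell$. By (P3), $I_\pp=(\fa_{\ell-1})_\pp$, and by
Lemma \ref{residual}, $(\fa_i:x_{i+1})\cap I=\fa_i$. So $I_\pp$ is generated by
a $d$-sequence. Its symmetric algebra and Rees algebra therefore coincide [Hu],
[Va]. Then its fiber ring is a polynomial ring, and it has no proper reduction.
Hence $J_\pp=I_\pp$, which proves the first assertion. Now apply Lemma
\ref{move}(i) $\ell$ times with $L=J$. The new elements generate a reduction
contained in $J$, that is, $J$ itself.
\end{proof}

\section{Core of residually $S_2$ ideals}

We begin with two lemmas. The first is an abstract form of the one-dimensional
arguments of [HT, Thm.~3.2] and [PU, Thm.~3.4]. Like the former, it rests on
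interpolation.

\begin{Lemma}\label{line}
Let $D$ be a commutative $R$-algebra which is a finite $R$-module. Let $V$ be a
$D$-module, $M\inc V$ an $R$-submodule, $\eta\in V$ and $c\in D$. Then $1+uc$ is
a unit of $D$ for almost all $u\in R$, and the following are equivalent:
\begin{itemize}
\item[(i)] $c^n\eta\in M$ for all $n\ge0$;
\item[(ii)] $(1+uc)^{-1}\eta\in M$ whenever $1+uc$ is a unit;
\item[(iii)] $(1+uc)^{-1}\eta\in M$ for almost all $u$.
\end{itemize}
\end{Lemma}

\begin{proof}
The ring $D$ has finitely many maximal ideals, and each contains $1+uc$ for at
most one residue class of $u$. This gives the first assertion and
(ii)$\Rightarrow$(iii). If $w=1+uc$ is a unit, then $w^{-1}$ is integral over
$R$, so $w^{-1}\in R[w]\inc R[c]$. Thus (i) implies (ii).

Assume (iii), and let $1,c,\dots,c^{e-1}$ span $R[c]$. Choose units
$u_1,\dots,u_e$ of $R$ with distinct residues such that the $w_i=1+u_ic$ are
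units and $w_i^{-1}\eta\in M$. By Lagrange interpolation, the polynomials
$\prod_{j\ne i}(1+u_jT)$ form an $R$-basis of the polynomials of degree less
than $e$. Hence the elements $w_i^{-1}(w_1\cdots w_e)$ span $R[c]$. As
$w_1\cdots w_e$ is a unit of $R[c]$, so do the elements $w_i^{-1}$. Therefore
$R[c]\eta\inc M$.
\end{proof}

The second lemma tests membership in a power of $J$ on residual intersections.
It plays the part of [PU, Lemma 4.2], but needs no depth assumption on the
associated graded ring of $J$.

Let $\cF$ be a family in general position containing $x_1,\dots,x_\ell$. Call
$v=(v_2,\dots,v_\ell)\in R^{\ell-1}$ {\it admissible} if $\cF$ stays in general
position when $x_i$ is replaced by $x_i-v_ix_1$ for $i=2,\dots,\ell$. Put
$$\fb_v=(x_2-v_2x_1,\dots,x_\ell-v_\ell x_1),\qquad K_v=\fb_v:I.$$
For admissible $v$, Lemma \ref{residual} shows that $K_v\cap I=\fb_v$ and that
$x_1$ is regular on $R/K_v$.

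\begin{Lemma}\label{test}
Let $J=(x_1,\dots,x_\ell)$, $n\ge0$ and $w\in IJ^n$. If $w\in(x_1^{n+1})+K_v$
for every admissible $v$, then $w\in J^{n+1}$.
\end{Lemma}

\begin{proof}
Write $w=P(x_1,\dots,x_\ell)$, where $P$ is a form of degree $n$ with
coefficients in $I$. Modulo $\fb_v$ we have $w\equiv x_1^nP(1,v)$. So for
admissible $v$ there is $c\in R$ with $x_1^n(P(1,v)-cx_1)\in K_v$. It follows
that $P(1,v)-cx_1\in K_v\cap I=\fb_v$, and $P(1,v)\in J$.

By Lemma \ref{move}(ii), we obtain admissible points by choosing
$v_2,\dots,v_\ell$ in turn, with almost all values allowed at each step. By
Vandermonde's determinant, a polynomial in one variable with coefficients in an
$R$-module is zero if it vanishes at almost all elements of $R$. Applying this
to one variable after another, we see that the coefficients of $P$ vanish in
$I/J$.
\end{proof}

For a minimal reduction $J$ we put
$$C(J):=\{f\in I\mid fI^n\inc J^{n+1}\text{ for all }n\ge0\}.$$

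\begin{Lemma}\label{stable}
For $n\ge r_J(I)$ we have $C(J)=(J^{n+1}:I^n)\cap I$. If $g>0$, then
$C(J)=J^{n+1}:I^n$.
\end{Lemma}

\begin{proof}
Choose generators of $J$ in general position. Let $f\in I$ with
$fI^n\inc J^{n+1}$. For $m\ge n$ we have $I^m=J^{m-n}I^n$, so
$fI^m\inc J^{m+1}$. For $m<n$ we use descending induction. If $w\in fI^m$, then
$x_1w\in(x_1)\cap J^{m+2}=x_1J^{m+1}$, by Lemma \ref{residual}(iii) (or
trivially, if $\ell=1$). Hence $w\in J^{m+1}+K_0$. As $w\in I$ and
$K_0\cap I=0$, we get $w\in J^{m+1}$. If $g>0$, then $K_0=0$ and the assumption
$f\in I$ is not needed.
\end{proof}

The next result is the main step. It was known for equimultiple ideals [HyS] and
in the Gorenstein setting of [PU, Cor.~2.3].

\begin{Proposition}\label{independent}
The ideal $C(J)$ is the same for all minimal reductions $J$ of $I$.
\end{Proposition}

\begin{proof}
By Corollary \ref{enlarge}, two minimal reductions have generators which
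together form a family of $2\ell$ elements in general position. We can exchange
these one at a time. It is therefore enough to prove $C(J)\inc C(J')$ for
$$J=(x_1,\dots,x_{\ell-1},x),\qquad J'=(x_1,\dots,x_{\ell-1},x'),$$
where $\cF=\{x_1,\dots,x_{\ell-1},x',x\}$ is in general position. Let
$f\in C(J)$.

We shall use the following observation. Suppose that $\Lambda$ is a factor ring
of $R$, and that $x,b\in I$ are regular on $\Lambda$ and each generate a
reduction of $I\Lambda$. Then $D=\Lambda[I/x]$ is a finite $\Lambda$-module.
Moreover $b/x$ is a unit of $D$, because its inverse is integral over $\Lambda$.

If $\ell=1$, take $\Lambda=R/K_0$ and $b=x'$. We have $(f/x)D\inc\Lambda$, so
$fI^n/x'^{\,n+1}\inc\Lambda$ for all $n$. Since $K_0\cap I=0$, this gives
$f\in C(J')$.

Let $\ell\ge2$. We prove $fI^n\inc J'^{\,n+1}$ by induction on $n$. Let
$w\in fI^n$. Then $w\in IJ'^{\,n}$, by induction if $n>0$. We apply Lemma
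\ref{test} to the family $\cF$ and the generators $x_1,\dots,x_{\ell-1},x'$ of
$J'$. Fix an admissible $v$ and put
$$a=x_1,\qquad b=x'-v_\ell a,\qquad
\fc=(x_2-v_2a,\dots,x_{\ell-1}-v_{\ell-1}a).$$
Thus $J=(\fc,a,x)$, $J'=(\fc,a,b)$ and $K_v=(\fc,b):I$. In $R'=R/(\fc:I)$ it
suffices to show that
\begin{equation}\label{goal}
w\in(a^{n+1},b)R'.
\end{equation}

By Lemma \ref{residual}, $R'$ satisfies $S_2$, its associated primes have height
$\ell-2$ in $R$, and $a$ is regular on $R'$. So every associated prime $\pp$ of
$R'/a^{n+1}R'$ has height $\ell-1$ in $R$. If $\pp\supseteq I$, then (P3) gives
$IR'_\pp=aR'_\pp$. Put $\qq=a^{n+1}R':I^\infty$. If $\pp\not\supseteq I$, then
$\qq_\pp=a^{n+1}R'_\pp$. Checking at all these primes, we obtain
\begin{equation}\label{sat}
\qq\cap I^{n+1}R'\inc a^{n+1}R'.
\end{equation}

Let $\Lambda=R'/\qq$. Its associated primes contain $\fc$ and $a$ but not $I$.
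As $J$ and $J'$ are reductions, $x$ and $b$ are regular on $\Lambda$. Each of
them generates a reduction of $I\Lambda$, because $\fc\Lambda=0$ and $a$ is
nilpotent in $\Lambda$. So the observation applies. Since $a^{n+1}=0$ in
$\Lambda$, we have for all $m\ge0$
$$wI^m\Lambda\inc J^{n+m+1}\Lambda=(a,x)^{n+m+1}\Lambda\inc x^{m+1}I^n\Lambda.$$
Hence $(w/x)D\inc I^n\Lambda$. As $x/b\in D$, we get $w/b\in I^n\Lambda$. Choose
$h\in I^n$ such that the image of $w-bh$ in $R'$ lies in $\qq$. Since
$w-bh\in I^{n+1}$, \eqref{sat} yields \eqref{goal}.
\end{proof}

We can now prove the colon formula of the conjecture.

\begin{Theorem}\label{main}
Let $R$ be a Cohen-Macaulay local ring with infinite residue field $k$. Let $I$
be an ideal of analytic spread $\ell\ge1$ which satisfies $G_\ell$ and is weakly
$(\ell-2)$-residually $S_2$. Let $J$ be a minimal reduction of $I$ and
$r=r_J(I)$.
\begin{itemize}
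\item[(i)] For $n\ge r$, the ideal $(J^{n+1}:I^n)\cap I$ is independent of $J$
and $n$, and is contained in $\core(I)$.
\item[(ii)] If $n!$ is a unit of $R$, then $\core(I)\inc J^{n+1}:I^n$.
\item[(iii)] If $\chr k=0$ or $\chr k>r$, then
$$\core(I)=(J^{n+1}:I^n)\cap I\qquad\text{for all }n\ge r.$$
\end{itemize}
If $\height I>0$, the intersection with $I$ can be omitted.
\end{Theorem}

\begin{proof}
For every minimal reduction $J'$ we have $C(J)=C(J')\inc J'$. Together with
Lemma \ref{stable}, this gives (i) and the last assertion. Part (iii) follows
from (i) and the case $n=r$ of (ii).

We prove (ii) by induction on $n$, the case $n=0$ being clear. Let
$f\in\core(I)$ and $n>0$. By induction, $fI^n\inc IJ^n$. Choose generators
$x_1,\dots,x_\ell$ of $J$ in general position and an admissible $v$. Put
$x=x_1$, $\Lambda=R/K_v$ and $D=\Lambda[I/x]$, a finite $R$-algebra.

Let $y\in I$. By Lemma \ref{move}(ii), $(\fb_v,x+uy)$ is a reduction of $I$ for
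almost all $u$, and then it contains $f$. Thus $(1+uy/x)^{-1}(f/x)\in\Lambda$
for almost all $u$. Lemma \ref{line}, with $V=\Lambda_x$ and $M=\Lambda$, gives
$fy^n\in x^{n+1}\Lambda$. Since $n!$ is a unit, the elements $y^n$ generate
$I^n$. Therefore $fI^n\inc(x^{n+1})+K_v$, and Lemma \ref{test} finishes the
proof.
\end{proof}

For $\ell\le g+1$ there are no residual intersections to examine in (A). So the
depth hypotheses of [PU] disappear in this case.

\begin{Corollary}\label{dev1}
Let $I$ be an ideal of height $g>0$ and analytic spread $g+1$ in a
Cohen-Macaulay local ring with residue field of characteristic zero. Suppose
that $I_\pp$ is a complete intersection for every prime $\pp\supseteq I$ of
height $g$. Then $\core(I)=J^{r+1}:I^r$ for every minimal reduction $J$, where
$r=r_J(I)$. \qed
\end{Corollary}

The hypotheses of [PU, Thm.~4.5] imply (A) by [U, 2.9(a)]. Under those
hypotheses the ideals $J^{n+1}:I^n$ are already constant for
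$n\ge\max\{r-\ell+g,0\}$ [PU, Cor.~2.3]. With this fact, (i) and (ii) give back
the theorem of Polini and Ulrich with its smaller exponent. That exponent is too
small in our generality. For instance, $I=x(x,y)^2\subset k[[x,y]]$ satisfies
(A), and for $J=x(x^2,y^2)$ we have $g=1$, $\ell=2$ and $r=1$. But $\core(I)$ is
not $J=J:I^0$.

In the setting of [PU], the other two equalities of the conjecture hold if the
associated graded ring of $I$ is Cohen-Macaulay [PU, Rem.~2.4]. The following
example shows that they are false in general.

\begin{Example}\label{product}
Let $R=k[[x,y]]$, where $k$ is any infinite field. Put
$$J=(x^7,y^7),\quad h=x^6y^2+x^2y^6,\quad I=(J,h),\quad f=x^9y-xy^9.$$
Then $J$ is a minimal reduction of $I$. Let $r=r_J(I)$. We claim that
$$f\in\core(I)\quad\text{and}\quad f\notin(J^r:I^r)I.$$

We have $f\in J$ and
\begin{align*}
fh&=x^{15}y^3+x^{11}y^7-x^7y^{11}-x^3y^{15}\in J^2,\\
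fh^2&=x^{21}y^5+2x^{17}y^9-2x^9y^{17}-x^5y^{21}\in J^3.
\end{align*}
The ideal $J^{n+1}$ contains all monomials of degree at least $7n+13$, and
$fh^n$ has degree $8n+10$. So $fh^n\in J^{n+1}$ for $n\ge3$ as well. Hence
$f\in C(J)\inc\core(I)$.

The monomial $x^4y^{12}$ occurs in $h^2=x^{12}y^4+2x^8y^8+x^4y^{12}$. It is not
divisible by any monomial occurring in the generators
$x^{14},x^7y^7,y^{14},x^7h,y^7h$ of $JI$. Thus $r\ge2$. As $J$ is generated by a
regular sequence, it follows that
$$J^r:I^r\inc(J:h)\cap(J^2:h^2).$$
The ideal on the right is generated by forms. Suppose that it contains
$c=c_0y^3+c_1xy^2+c_2x^2y+c_3x^3$. The monomials $x^6y^5$ and $x^5y^6$ are not
in $J$, and their coefficients in $ch$ are $c_0$ and $c_3$. The monomials
$x^{13}y^6$ and $x^6y^{13}$ are not in $J^2$, and their coefficients in $ch^2$
are $c_1$ and $c_2$. So $c=0$. The ideal then contains no nonzero form of degree
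at most $3$. Therefore
$$(J^r:I^r)J\inc(J^r:I^r)I\inc\mm^4\mm^7=\mm^{11},$$
whereas $f$ has order $10$.
\end{Example}

\section{Core of ideals in arbitrary characteristic}

In small characteristic the $n$-th powers of elements need not generate $I^n$,
and the proof of Theorem \ref{main}(ii) breaks down. The remedy is to let each
generator of the reduction move in its own direction. We keep track of this with
generalized fractions, as in the calculus of residues (see [L]).

Let $\bx=x_1,\dots,x_\ell$ generate a minimal reduction of $I$. Put
$$\bx^{[n]}=(x_1^n,\dots,x_\ell^n),\qquad
E_n(\bx)=\prod_{i=1}^\ell\Big(\sum_{y\in I}(x_i,y)^n\Big).$$
The ideal $E_n(\bx)$ is generated by the products
$\prod_ix_i^{n-\alpha_i}y_i^{\alpha_i}$ with $y_i\in I$ and $0\le\alpha_i\le n$.

Let $B=R[It]$ and $H=H^\ell_{B_+}(B)$, computed from the \v Cech complex on
$x_1t,\dots,x_\ell t$. For $\alpha\in\mathbb N^\ell$ and $w\in I^{|\alpha|+1}$
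we write
$$[w/\bx^{\alpha+1}]:=\text{the class of }
\frac{wt^{|\alpha|+1}}{(x_1t)^{\alpha_1+1}\cdots(x_\ell t)^{\alpha_\ell+1}}
\text{ in }H_{1-\ell}.$$
Whether this class vanishes does not depend on the order of the factors. Let $Z$
be the set of all $f\in I$ such that $[f/\bz]=0$ for every sequence
$\bz=z_1,\dots,z_\ell$ which generates a minimal reduction. If $f\in(\bz)$, then
$[f/\bz]=0$. Hence
$$\core(I)\inc Z.$$
We first compute $Z$ from a single reduction. No residual hypothesis is needed
for this.

\begin{Proposition}\label{limit}
Let $\bx$ generate a minimal reduction of $I$. An element $f\in I$ belongs to
$Z$ if and only if
\begin{equation}\label{taylor}
[fy_1^{\alpha_1}\cdots y_\ell^{\alpha_\ell}/\bx^{\alpha+1}]=0
\quad\text{for all }\alpha\in\mathbb N^\ell\text{ and }y_1,\dots,y_\ell\in I.
\end{equation}
Moreover, $Z=\big(\bx^{[n+1]}I^{(\ell-1)n}:E_n(\bx)\big)\cap I$ for $n\gg0$.
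\end{Proposition}

\begin{proof}
Write $\bx'=x_1,\dots,x_{\ell-1}$. Fix $\beta\in\mathbb N^{\ell-1}$ and
$w\in I^{|\beta|+1}$. We claim that the following are equivalent:
\begin{itemize}
\item[(a)] $[wy^n/\bx'^{\,\beta+1}x_\ell^{n+1}]=0$ for all $y\in I$ and $n\ge0$;
\item[(b)] $[w/\bx'^{\,\beta+1}z]=0$ for all $z\in I$ such that $(\bx',z)$ is a
reduction.
\end{itemize}

Let $N=H^{\ell-1}_{(\bx't)}(B)$, and let $\xi\in N$ be the class of
$wt^{|\beta|+1}/\prod_{i<\ell}(x_it)^{\beta_i+1}$. For $z$ as in (b), the top
\v Cech cohomology on $\bx't,zt$ is the cokernel of $N\to N_{zt}$. Every element
of $N$ is killed by a power of $(\bx't)$, and the ideals $(\bx't,zt)$ and
$(\bx't,x_\ell t)$ have the same radical. Hence $N_{zt}=N_{x_\ell t}$.

The ring $B'=B/((x_it)^{\beta_i+1}\mid i<\ell)$ acts on $B\xi$ and is finite
over $R[x_\ell t]$. So the degree zero part $D$ of $B'_{x_\ell t}$ is a finite
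$R$-algebra. Put $\eta=\xi/x_\ell t$ and $V=D\eta\inc N_{x_\ell t}$, and let $M$
be the intersection of $V$ with the image of $N$. For $y\in I$ let
$c=yt/x_\ell t\in D$. Then (a) says that $c^n\eta\in M$ for all $y$ and $n$. For
$z=x_\ell+uy$, the ideal $(\bx',z)$ is a reduction exactly when $1+uc$ is a unit
of $D$, and in that case $\xi/zt=(1+uc)^{-1}\eta$. Every $z\in I$ has this form.
The claim now follows from Lemma \ref{line}. By symmetry, it holds with any
position in place of the last.

Suppose that $f\in Z$. We prove \eqref{taylor}, for all sequences $\bx$ at once,
by induction on the largest $i$ with $\alpha_i\ne0$. The case $\alpha=0$ is the
definition of $Z$. The inductive step is the implication (b)$\Rightarrow$(a) in
position $i$, with $w=f\prod_{j<i}y_j^{\alpha_j}$.

Conversely, suppose that \eqref{taylor} holds for $\bx$. Condition (b) does not
involve $x_\ell$. So \eqref{taylor} also holds for any sequence which generates
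a reduction and differs from $\bx$ in one position. Let $\bz$ generate a minimal
reduction. By prime avoidance in $F(I)$, we can choose $h_1,\dots,h_\ell\in I$
in turn so that
$$(h_1,\dots,h_i,x_{i+1},\dots,x_\ell)\quad\text{and}\quad
(h_1,\dots,h_i,z_{i+1},\dots,z_\ell)$$
are reductions for every $i$. Thus \eqref{taylor} holds for $\bz$, and
$\alpha=0$ gives $[f/\bz]=0$. Hence $f\in Z$.

It remains to prove the colon formula. The class in \eqref{taylor} is $ft$ times
an element of the finite $R$-module $H_{-\ell}$, and this element does not
depend on $f$. Finitely many of these elements span all the others. So for
$n\gg0$ it is enough to require \eqref{taylor} when all $\alpha_i\le n$.
Bringing these fractions to a common denominator, we see that $f\in Z$ if and
only if $fE_n(\bx)$ is killed by the natural map
\begin{equation}\label{map}
I^{\ell n+1}/\bx^{[n+1]}I^{(\ell-1)n}
=\big[B/((x_1t)^{n+1},\dots,(x_\ell t)^{n+1})\big]_{\ell n+1}\to H_{1-\ell}.
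\end{equation}

This map is bijective for $n\gg0$. Indeed, regard $B$ as a finite graded module
over $P=R[T_1,\dots,T_\ell]$ via $T_i\mapsto x_it$. Both sides of \eqref{map}
are right exact functors of this module. For the module $P(-d)$ with
$0\le d\le n+1$, the map sends the basis $\prod_iT_i^{n-\gamma_i}$,
$|\gamma|=d-1$, to the basis $\prod_iT_i^{-\gamma_i-1}$. Now use a finite free
presentation of $B$.
\end{proof}

To identify $Z$ with the core we use the following strengthening of (A):
\begin{equation}\tag{B}
\begin{split}
&\text{$I$ satisfies $G_\ell$, and $R/K$ satisfies $S_{\ell-i}$ for every}\\
&\text{geometric $i$-residual intersection $K$ of $I$ with $i\le\ell-2$.}
\end{split}
\end{equation}
It is the same as (A) if $\ell\le g+2$. It holds if $I$ satisfies $G_\ell$ and
these rings $R/K$ are Cohen-Macaulay. In particular it holds under the
hypotheses of [PU, Thm.~4.5] on $R$ and $I$, by [U, 2.9(a)].

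\begin{Lemma}\label{inject}
Assume {\rm(B)}. Let $\bx=x_1,\dots,x_\ell$ be in general position and $f\in I$.
If $[f/\bx]=0$, then $f\in(\bx)$.
\end{Lemma}

\begin{proof}
We use the notation of Lemma \ref{residual}. If $\ell=1$, then
$x_1^m(f-cx_1)=0$ for some $m$ and some $c\in R$, so $f-cx_1\in K_0\cap I=0$.
Let $\ell\ge2$.

For $0\le j\le\ell-1$ put $R_j=R/K_j$, $A_j=\bigoplus_{n\ge0}J^nR_j$ and
$Y_j=\Proj A_j$. By Lemma \ref{residual}, multiplication by $x_{j+1}$ gives
exact sequences
\begin{gather}
0\to[A_j]_{n-1}\to[A_j]_n\to[A_{j+1}]_n\to0\qquad(n\ge1),\label{seq1}\\
0\to\cO_{Y_j}(n-1)\to\cO_{Y_j}(n)\to\cO_{Y_{j+1}}(n)\to0
\qquad(n\in\mathbb Z)\label{seq2}
\end{gather}
for $j\le\ell-2$. We first check that
\begin{equation}\label{reg}
\begin{split}
H^0(Y_j,\cO(n))&=[A_j]_n\quad(n\ge0),\\
H^i(Y_j,\cO(n))&=0\quad(i\ge1,\ n\ge-i).
\end{split}
\end{equation}
This expresses the known fact that the Rees algebra of a $d$-sequence has
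regularity zero (see [T1]). It is clear for $j=\ell-1$, since $A_{\ell-1}$ is a
polynomial ring in one variable over $R_{\ell-1}$. Suppose it holds for $j+1$.
By \eqref{seq2}, the map $H^i(Y_j,\cO(n-1))\to H^i(Y_j,\cO(n))$ is injective for
$i\ge1$ and $n\ge1-i$. For $i=1$ we use here that $[A_j]_n$ maps onto
$[A_{j+1}]_n$. Serre's vanishing theorem then gives the second statement for
$j$. The first is true for $n\gg0$, and descends to all $n\ge0$ on comparing
\eqref{seq1} with the global sections of \eqref{seq2}.

Let $U=\Spec R\setminus V(J:I)$, and let $X_j$ be the part of $Y_j$ over $U$. By
\eqref{reg}, $H^i(X_j,\cO)=H^i(U,\widetilde{R_j})$. For $j\le\ell-2$ the ring
$R_j$ satisfies $S_{\ell-j}$, and its associated primes have height $j$. As
$\height(J:I)\ge\ell$, the grade of $J:I$ on $R_j$ is at least $\ell-j$. Hence
$H^0(X_j,\cO)=R_j$, and the case $n=0$ of the following statement holds:
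\begin{equation}\label{vanish}
H^i(X_j,\cO(-n))=0\qquad(i\ge1,\ i+j\le\ell-2,\ 0\le n\le i).
\end{equation}
The other cases follow by induction on $n$ from the exact sequence
$$H^{i-1}(X_{j+1},\cO(1-n))\to H^i(X_j,\cO(-n))\to H^i(X_j,\cO(1-n)).$$
The right term vanishes by induction, and so does the left term if $i\ge2$. If
$i=n=1$, the first map is zero, because $H^0(X_j,\cO)=R_j$ maps onto
$H^0(X_{j+1},\cO)=R_{j+1}$.

Since $J=I$ over $U$ and $K_0\cap J=0$, the scheme $X_0$ is also the part of
$\Proj B$ over $U$. The sections $x_it$ of $\cO(1)$ have no common zero on
$X_0$, so their Koszul complex
$$0\to\cO(1-\ell)\to\cdots\to\cO(-1)^{\binom\ell2}\to\cO^\ell\to\cO(1)\to0$$
is exact. Break it into short exact sequences, and let
$$\delta:H^0(X_0,\cO(1))\to H^{\ell-1}(X_0,\cO(1-\ell))$$
be the composite of the connecting maps. On the cover by the open sets
$x_it\ne0$, the class $\delta(ft)$ is represented up to sign by
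$ft/\prod_i(x_it)$. So it is, up to sign, the restriction of
$[f/\bx]\in H_{1-\ell}=H^{\ell-1}(\Proj B,\cO(1-\ell))$, and it vanishes.

By \eqref{vanish}, $H^i(X_0,\cO(-i))=0$ for $1\le i\le\ell-2$. Thus all
connecting maps after the first are injective, and the kernel of $\delta$ is the
image of $H^0(X_0,\cO)^\ell=R_0^\ell$. Hence there are $c_i\in R$ such that
$w=f-\sum c_ix_i$ gives the zero section of $\cO(1)$ on $X_0$. An associated
prime $\pp$ of $R/K_0$ does not contain $I$. So $\pp\in U$, the map $X_0\to U$
is an isomorphism near $\pp$, and $w=0$ in $R_\pp$. It follows that
$w\in K_0\cap I=0$.
\end{proof}

\begin{Theorem}\label{anychar}
Let $R$ be a Cohen-Macaulay local ring with infinite residue field of any
characteristic. Let $I$ be an ideal of analytic spread $\ell\ge1$ which
satisfies {\rm(B)}, and let $\bx=x_1,\dots,x_\ell$ generate a minimal reduction
of $I$. Then
$$\core(I)=\big(\bx^{[n+1]}I^{(\ell-1)n}:E_n(\bx)\big)\cap I
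\qquad\text{for }n\gg0.$$
\end{Theorem}

\begin{proof}
Every minimal reduction has generators in general position, and so contains $Z$
by Lemma \ref{inject}. Thus $\core(I)=Z$, and Proposition \ref{limit} applies.
\end{proof}

For equimultiple ideals the formula simplifies, and we can say how large $n$
should be. Let $br(I)$ be the supremum of the reduction numbers of the minimal
reductions of $I$. It is finite [T2]. We need the following well-known fact from
linkage (see [W]). If $b_1,\dots,b_\ell$ and $c_1,\dots,c_\ell$ are regular
sequences in a Noetherian local ring and $c_i=\sum_jA_{ij}b_j$, then
\begin{equation}\label{link}
(b_1,\dots,b_\ell)=(c_1,\dots,c_\ell):\det(A_{ij}).
\end{equation}

\begin{Theorem}\label{equi}
Let $R$ be a Cohen-Macaulay local ring with infinite residue field of any
characteristic. Let $I$ be an equimultiple ideal of height $\ell\ge1$, and let
$\bx=x_1,\dots,x_\ell$ generate a minimal reduction of $I$. Put $s=br(I)$ and
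$\nu=\mu(I^{s+1})$. Then
$$\core(I)=\bx^{[n+1]}:E_n(\bx)\qquad\text{for all }n\ge\ell(\nu-1).$$
\end{Theorem}

\begin{proof}
Let $f\in\core(I)$, and write $\by^\alpha=\prod_iy_i^{\alpha_i}$ with
$y_i\in I$. By \eqref{taylor}, there is an $m$ with
$$f\by^\alpha(x_1\cdots x_\ell)^m\in
(x_1^{\alpha_1+m+1},\dots,x_\ell^{\alpha_\ell+m+1}).$$
As $\bx$ is a regular sequence,
$f\by^\alpha\in(x_1^{\alpha_1+1},\dots,x_\ell^{\alpha_\ell+1})$. This shows that
$fE_n(\bx)\inc\bx^{[n+1]}$ for every $n$.

Conversely, let $n\ge\ell(\nu-1)$, and let $f\in R$ satisfy
$fE_n(\bx)\inc\bx^{[n+1]}$. We have to show that $f$ lies in an arbitrary
minimal reduction $(z_1,\dots,z_\ell)$. Put $y_i=x_i-z_i$ and
$b_i=x_i-\tau y_i\in R[\tau]$, where $\tau$ is an indeterminate.

The ring $S=R[\tau]/(\tau^{n+1})$ is Cohen-Macaulay and local, and $b_i$ differs
from $x_i$ by a nilpotent element of $S$. So $b_1,\dots,b_\ell$ is a regular
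sequence in $S$. In this ring $x_i^{n+1}=b_iQ_i$, where
$Q_i=\sum_{j=0}^nx_i^{n-j}y_i^j\tau^j$. Since $Q_1\cdots Q_\ell\in E_n(\bx)S$,
\eqref{link} gives
\begin{equation}\label{near}
f\in(b_1,\dots,b_\ell)S.
\end{equation}

Express the products $b_ih$, with $h$ running through generators of $I^s$, in
terms of $\nu$ minimal generators of $I^{s+1}$. The coefficients form a matrix
with $\nu$ rows whose entries have degree at most $1$ in $\tau$. At $\tau=0$ and
at $\tau=1$ it has rank $\nu$ modulo $\mm$, because
$I^{s+1}=(\bx)I^s=(\bz)I^s$. As $k$ is infinite, some $R$-linear combination
$\Delta$ of its $\nu$-minors takes unit values at both points. By Cramer's rule,
$$\Delta x_i^{s+1}=\sum_jA_{ij}b_j\qquad\text{with }A_{ij}\in R[\tau],\quad
\deg A_{ij}\le\nu-1.$$

Let $d(\tau)=\det(A_{ij})$. Then $d(\tau)b_j\in\bx^{[s+1]}R[\tau]$ for all $j$.
By \eqref{near}, $fd(\tau)\in\bx^{[s+1]}S$. But $\deg d\le\ell(\nu-1)\le n$, so
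every coefficient of $fd(\tau)$ lies in $\bx^{[s+1]}$. Now put $\tau=1$. We get
$fd(1)\in\bx^{[s+1]}$ and $\Delta(1)x_i^{s+1}=\sum_jA_{ij}(1)z_j$, where
$\Delta(1)$ is a unit. By \eqref{link}, $f\in(z_1,\dots,z_\ell)$.
\end{proof}

If $\chr k=0$, then $E_n(\bx)=I^{\ell n}$, and we recover a known form of the
formula of [HT] and [PU] (compare [PUV]). In prime characteristic, $E_{q-1}(\bx)$
is again independent of $\bx$. It is the $\ell$-th power of a generalized
Frobenius power in the sense of Hern\'andez, Teixeira and Witt [HTW].

\begin{Corollary}\label{frobenius}
Suppose that $R$ has prime characteristic $p$, and let $J$ be a minimal
reduction of $I$. For $q=p^e$ with $e\ge1$, put
$I^{\langle q-1\rangle}=(I\cdot I^{[p]}\cdots I^{[q/p]})^{p-1}$.
\begin{itemize}
\item[(i)] If $I$ is equimultiple and $\nu$ is as in Theorem {\rm\ref{equi}},
then
$$\core(I)=J^{[q]}:(I^{\langle q-1\rangle})^\ell
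\qquad\text{for all }q>\ell(\nu-1).$$
\item[(ii)] If $I$ satisfies {\rm(B)}, then
$$\core(I)=\big(J^{[q]}I^{(\ell-1)(q-1)}:(I^{\langle q-1\rangle})^\ell\big)\cap I
\qquad\text{for }q\gg0.$$
\end{itemize}
\end{Corollary}

\begin{proof}
It suffices to show that $\sum_{y\in I}(x,y)^{q-1}=I^{\langle q-1\rangle}$ for
every $x\in I$. Let $I=(a_1,\dots,a_m)$. For indeterminates $U_j$ we have
$$\Big(\sum_jU_ja_j\Big)^{q-1}=
\prod_{i=0}^{e-1}\Big(\sum_jU_j^{p^i}a_j^{p^i}\Big)^{p-1}.$$
By the uniqueness of expansions in base $p$, the coefficients of this polynomial
are, up to units, the products $\prod_iM_i^{p^i}$, where each $M_i$ is a
monomial of degree $p-1$ in the $a_j$. These generate $I^{\langle q-1\rangle}$.
As $k$ is infinite, the coefficients of a polynomial generate the same ideal as
its values. So $I^{\langle q-1\rangle}$ is generated by the elements $y^{q-1}$
with $y\in I$. Finally, for $j=\sum j_ip^i\le q-1$ with $0\le j_i<p$,
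$$x^{q-1-j}y^j=\prod_i(x^{p-1-j_i}y^{j_i})^{p^i}\in I^{\langle q-1\rangle}.
\qedhere$$
\end{proof}

The ideals $L_n(J)=J^{n+1}:\sum_{y\in I}(J,y)^n$ involve one element $y$ at a
time, whereas $E_n(\bx)$ involves $\ell$ independent ones. In [F, Section 4] it
is conjectured, for $R$ and $I$ as in [PU, Thm.~4.5] and in any characteristic,
that $\core(I)=L_n(J_1)\cap\dots\cap L_n(J_\ell)$ for large $n$ and general
minimal reductions $J_1,\dots,J_\ell$. Our last example shows that this
intersection can be too large.

\begin{Example}\label{fouli}
Let $k$ be an infinite field of characteristic $2$, and let $I$ be the maximal
ideal of the complete intersection
$$R=k[[x_1,x_2,z_1,z_2,z_3,z_4]]/(z_1^2,z_2^2,z_3^2,z_4^2).$$
Here $\ell=2$. Let $J_1$ and $J_2$ each be generated by two general linear
forms. The defining ideal of $R$ is invariant under linear substitutions of the
$z_j$. So after a linear change of variables we may assume that
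$$J_1=(x_1,x_2),\qquad J_2=(x_1+z_1,x_2+z_2).$$
Put
$$f=x_1x_2z_1z_2=(x_1+z_1)(x_2+z_2)z_1z_2\in J_1^2\cap J_2^2.$$
Every $y\in I$ is congruent modulo $J_i$ to some $w\in(z_1,\dots,z_4)$, and
$w^2=0$. Hence $(J_i,y)^n\inc J_i^{n-1}$, and $f\in L_n(J_1)\cap L_n(J_2)$ for
all $n\ge1$. However, modulo the minimal reduction $(x_1+z_3,x_2+z_4)$ the
element $f$ becomes $z_1z_2z_3z_4\ne0$. Therefore $f\notin\core(I)$.
\end{Example}

\section*{References}

\noindent [AN] M.~Artin and M.~Nagata, Residual intersections in Cohen-Macaulay
rings, J. Math. Kyoto Univ. 12 (1972), 307--323.\par

\noindent [CEU] M.~Chardin, D.~Eisenbud and B.~Ulrich, Hilbert functions,
residual intersections, and residually $S_2$ ideals, Compositio Math. 125
(2001), 193--219.\par

\noindent [CPU1] A.~Corso, C.~Polini and B.~Ulrich, The structure of the core of
ideals, Math. Ann. 321 (2001), 89--105.\par

\noindent [CPU2] A.~Corso, C.~Polini and B.~Ulrich, Core and residual
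intersections of ideals, Trans. Amer. Math. Soc. 354 (2002), 2579--2594.\par

\noindent [F] L.~Fouli, Computing the core of ideals in arbitrary
characteristic, J. Algebra 319 (2008), 2855--2867.\par

\noindent [FPU] L.~Fouli, C.~Polini and B.~Ulrich, The core of ideals in
arbitrary characteristic, Michigan Math. J. 57 (2008), 305--319.\par

\noindent [HTW] D.~J.~Hern\'andez, P.~Teixeira and E.~E.~Witt, Frobenius powers,
Math. Z. 296 (2020), 541--572.\par

\noindent [Hu] C.~Huneke, On the symmetric and Rees algebra of an ideal
generated by a $d$-sequence, J. Algebra 62 (1980), 268--275.\par

\noindent [HuS] C.~Huneke and I.~Swanson, Cores of ideals in 2-dimensional
regular local rings, Michigan Math. J. 42 (1995), 193--208.\par

\noindent [HT] C.~Huneke and N.~V.~Trung, On the core of ideals, Compositio
Math. 141 (2005), 1--18.\par

\noindent [HyS] E.~Hyry and K.~E.~Smith, On a non-vanishing conjecture of
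Kawamata and the core of an ideal, Amer. J. Math. 125 (2003), 1349--1410.\par

\noindent [L] J.~Lipman, Dualizing sheaves, differentials and residues on
algebraic varieties, Ast\'erisque 117 (1984).\par

\noindent [NR] D.~G.~Northcott and D.~Rees, Reductions of ideals in local rings,
Proc. Cambridge Philos. Soc. 50 (1954), 145--158.\par

\noindent [PU] C.~Polini and B.~Ulrich, A formula for the core of an ideal,
Math. Ann. 331 (2005), 487--503.\par

\noindent [PUV] C.~Polini, B.~Ulrich and M.~A.~Vitulli, The core of
zero-dimensional monomial ideals, Adv. Math. 211 (2007), 72--93.\par

\noindent [RS] D.~Rees and J.~Sally, General elements and joint reductions,
Michigan Math. J. 35 (1988), 241--254.\par

\noindent [T1] N.~V.~Trung, The Castelnuovo regularity of the Rees algebra and
the associated graded ring, Trans. Amer. Math. Soc. 350 (1998), 2813--2832.\par

\noindent [T2] N.~V.~Trung, Constructive characterization of the reduction
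numbers, Compositio Math. 137 (2003), 99--113.\par

\noindent [U] B.~Ulrich, Artin-Nagata properties and reductions of ideals,
Contemp. Math. 159 (1994), 373--400.\par

\noindent [Va] G.~Valla, On the symmetric and Rees algebras of an ideal,
Manuscripta Math. 30 (1980), 239--255.\par

\noindent [W] H.~Wiebe, \"Uber homologische Invarianten lokaler Ringe, Math.
Ann. 179 (1969), 257--274.\par

\end{document}
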